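# A short construction of universal spaces for asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov and Zarichnyi constructed a separable metric space of asymptotic dimension $n$ that coarsely contains every proper metric space of asymptotic dimension at most $n$. We give a short, self-contained proof, valid for all separable spaces. The universal space is a subset of a space of finitely supported sequences, defined by one formula. The embedding lists the bump functions of a sequence of covers, in coordinates chosen greedily.

## 1. The theorem and its earlier proofs

A family of subsets of a metric space is *$r$-disjoint* if points in different members are at distance at least $r$. Its *mesh* is the supremum of the diameters of its members. We write $\operatorname{asdim}X\le n$ if, for every $r>0$, the space $X$ has a cover of finite mesh that is a union of $n+1$ families, each $r$-disjoint.

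A map $\varphi$ is a *coarse embedding* (or *large scale embedding*) if
$$\rho_-(d(x,y))\le d(\varphi(x),\varphi(y))\le\rho_+(d(x,y))$$
for some nondecreasing functions $\rho_\pm$ tending to infinity.

**Theorem.** *For every $n\ge0$ there is a separable metric space $M_n$ with $\operatorname{asdim}M_n=n$ such that every separable metric space $X$ with $\operatorname{asdim}X\le n$ has a $1$-Lipschitz coarse embedding into $M_n$.*

Proper metric spaces are separable, so this contains the main theorem of Dranishnikov and Zarichnyi [DZ, Theorem 3.10].

### Earlier proofs

- **Dranishnikov and Zarichnyi [DZ]** treat proper $X$. They modify a sequence of covers until members of the same colour are nested or far apart. Using quotient metrics and iterated Lipschitz extensions, they embed $X$ in a Menger-type subset of a product of $n+1$ trees. They then construct a universal tree. Kasprowski [K] shortened the embedding into a product of $n+1$ trees. Such a product can have dimension $n+1$, so that result alone does not give the theorem.

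- **Bell and Nagórko [BN]** extend the theorem to separable $X$. They represent $X$ as a uniform limit of nerves of covers, construct a map of complexes with a universal lifting property, and embed one sequence of complexes in another by repeated lifting. Their space is also universal for uniform dimension, which we do not consider here.

- **Dydak, Levin and Siegert [DLS]** prove a coarse Mardešić factorization theorem by a double induction on covers. They apply it to a map into the Urysohn space from a remetrized wedge of all separable spaces of asymptotic dimension at most $n$.

A recent preprint of Hume and Patil [HP] concerns universal spaces for coarsely light maps. I have not had access to its text and make no comparison with it.

### What is new

The contribution is the construction and its proof. It uses no trees, nerves, limits of spaces, extension theorems or factorization theorems. The covers of $X$ are used exactly as the definition supplies them, and the bound $\operatorname{asdim}M_n\le n$ is immediate from the formula for $M_n$. Universality comes from one greedy choice, Step 3 below. The only outside result is Lebesgue's covering theorem, used for the routine bound $\operatorname{asdim}M_n\ge n$. Section 5 records a quantitative by-product.

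Several ingredients are borrowed. Rapidly increasing scales and a Menger-type intersection over all scales appear in [DZ]. Working outward from a base point, and from large scales to small, appears in [BN] and [DLS]. Using bump functions as coordinates is classical, as in Kowalsky's hedgehog embedding and the embeddings into $c_0$ of Aharoni and Assouad.

## 2. The space

Let $E$ be the space of finitely supported real functions on the set of integer triples
$$\{(k,i,j): k\ge0,\ 0\le i\le n,\ j\ge1\},$$
with the supremum norm. We call $k$ the *level* and $i$ the *colour*. For $z\in E$, let $z_{k,i}$ be the sequence $(z(k,i,j))_{j\ge1}$. Let $e_1,e_2,\dots$ be the unit sequences, and put $e_0=0$.

The space $E$ is separable. Fix a dense sequence $a_0,a_1,a_2,\dots$ in $E$ with $a_0=0$. Since $E$ has no isolated points, every ball of radius $1$ contains $a_j$ for infinitely many $j$.

For $k\ge0$, $0\le i\le n$ and $j\ge0$, put
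$$W(k,i,j)=\{z\in E:\ z_{k,i}=2^ke_j,\ \ \|z-a_j\|\le2^{k+1}\},$$
and define
$$M_n=\bigcap_{k\ge0}\ \bigcup_{i=0}^n\ \bigcup_{j\ge0}W(k,i,j).$$

For each $k$, the sets $W(k,i,j)$ cover $M_n$ and have diameter at most $2^{k+2}$. For fixed $k$ and $i$ they are $2^k$-disjoint, because $\|e_j-e_{j'}\|=1$ when $j\ne j'$. Hence $M_n$ is a separable metric space with $\operatorname{asdim}M_n\le n$.

## 3. The embedding

Let $X$ be a nonempty separable metric space with $\operatorname{asdim}X\le n$. Fix a dense sequence $x_0,x_1,\dots$ in $X$.

### Step 1. Covers

Put $r_0=1$. Given $r_k$, choose a cover $\mathcal U_k=\mathcal U_{k,0}\cup\dots\cup\mathcal U_{k,n}$ of $X$ by nonempty sets, of finite mesh, in which each $\mathcal U_{k,i}$ is $4r_k$-disjoint. Then choose
$$D_k\ge\operatorname{mesh}\mathcal U_k+2r_k,\qquad\text{and put}\qquad r_{k+1}=2D_k.$$
In particular $r_{k+1}\ge4r_k$.

We call the members of $\mathcal U_{k,i}$ *cells* of level $k$ and colour $i$. Cells of different levels or colours are regarded as different. For a cell $V$ of level $k$, define
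$$f_V(x)=2^k\max\{0,\ 1-d(x,V)/r_k\}.$$
This function takes values in $[0,2^k]$ and is $(2^k/r_k)$-Lipschitz. These Lipschitz constants decrease with $k$, and the first is $1$.

Call a cell $V$ of level $k$ *central* if $d(x_0,V)<2r_k$. By $4r_k$-disjointness, each family $\mathcal U_{k,i}$ contains at most one central cell. For the same reason, given $x\in X$, it contains at most one cell $V$ with $f_V(x)>0$. This last cell is central as soon as $r_k\ge d(x,x_0)$. Therefore:

$$\text{For each }x,\text{ only finitely many noncentral cells }V\text{ have }f_V(x)>0.\tag{1}$$

### Step 2. The map

Give every central cell the label $j(V)=0$. The noncentral cells will receive distinct labels $j(V)\ge1$ in Step 3. For any such labelling, define $\varphi$ by
$$\varphi(x)_{k,i}=\sum_{V\in\mathcal U_{k,i}}f_V(x)\,e_{j(V)}.$$
Thus each noncentral cell $V\in\mathcal U_{k,i}$ puts $f_V$ in coordinate $(k,i,j(V))$, and all other coordinates vanish.

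By (1), $\varphi$ maps $X$ into $E$. It is $1$-Lipschitz because each coordinate is. Also $\varphi(x_0)=0$, because $f_V(x_0)=0$ for noncentral $V$.

Let $\varphi^{>k}(x)$ be $\varphi(x)$ with all coordinates of level at most $k$ replaced by zero. This vector depends only on the labels of the cells $U$ of level greater than $k$ with $f_U(x)>0$.

### Step 3. The labels

We choose the labels so that, for every cell $V$ of every level $k$, there is a point $p_V\in X$ with
$$d(p_V,V)<2r_k\qquad\text{and}\qquad\|\varphi^{>k}(p_V)-a_{j(V)}\|\le1.\tag{2}$$
For central $V$, take $p_V=x_0$. Then (2) holds because $\varphi(x_0)=0=a_0$.

The noncentral cells are labelled in stages $m=1,2,\dots$. At stage $m$, consider the cells $V$ that are still unlabelled and have $f_V(x_m)>0$. There are finitely many by (1). Treat them one at a time, **from the highest level to the lowest**.

When we reach a cell $V$ of level $k$, every cell $U$ of higher level with $f_U(x_m)>0$ already has its label. So the vector $\varphi^{>k}(x_m)$ is already determined, and later choices do not change it. It lies within distance $1$ of $a_j$ for infinitely many $j$, and only finitely many labels have been used. Let $j(V)$ be an unused positive such $j$, and put $p_V=x_m$. Then (2) holds.

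Every noncentral cell is eventually labelled, since the nonempty open set $\{f_V>0\}$ contains some $x_m$.

### Step 4. The image lies in $M_n$

Fix $x\in X$ and $k\ge0$, and choose a cell $V\in\mathcal U_{k,i}$ containing $x$. We show that $\varphi(x)\in W(k,i,j(V))$.

We have $f_V(x)=2^k$, and $f_U(x)=0$ for all other $U\in\mathcal U_{k,i}$. Hence $\varphi(x)_{k,i}=2^ke_{j(V)}$.

By (2), $d(x,p_V)\le D_k$. Compare the coordinates of $\varphi(x)$ and $\varphi^{>k}(p_V)$.

- At levels at most $k$, the former lie in $[0,2^k]$ and the latter vanish.
- At higher levels, the Lipschitz bound shows that they differ by at most $(2^{k+1}/r_{k+1})D_k=2^k$.

So $\|\varphi(x)-\varphi^{>k}(p_V)\|\le2^k$, and (2) gives
$$\|\varphi(x)-a_{j(V)}\|\le2^k+1\le2^{k+1}.$$
Thus $\varphi(x)\in W(k,i,j(V))$. Since $k$ was arbitrary, $\varphi(x)\in M_n$.

### Step 5. The map is a coarse embedding

Since $\varphi$ is $1$-Lipschitz, it suffices to show that, for every $k$,
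$$d(x,y)>2D_k\quad\Longrightarrow\quad\|\varphi(x)-\varphi(y)\|\ge2^k.\tag{3}$$
Suppose $d(x,y)>2D_k$. One of the two points, say $x$, is at distance more than $D_k$ from $x_0$. Let $V$ be a cell of level $k$ containing $x$. Central cells of level $k$ lie in the $D_k$-ball about $x_0$, so $V$ is noncentral and $f_V$ is a coordinate of $\varphi$. Now $f_V(x)=2^k$, while $f_V(y)=0$ because $d(y,V)\ge d(x,y)-\operatorname{diam}V>r_k$. This proves (3).

## 4. The dimension is exactly $n$

What remains is the standard fact that a space coarsely containing $\mathbb R^n$ has asymptotic dimension at least $n$. We include the argument for completeness. Since $0\in M_0$, we may assume $n\ge1$.

First, $\operatorname{asdim}\mathbb R^n\le n$. For $0\le i\le n$, the points whose coordinates are all at distance at least $1/2$ from $i+(n+1)\mathbb Z$ form a $1$-disjoint family of cubes of side $n$. Each coordinate of a point rules out at most one $i$, so these $n+1$ families cover $\mathbb R^n$. Rescaling handles every $r$. Section 3 therefore gives a $1$-Lipschitz coarse embedding $\mathbb R^n\to M_n$.

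Suppose $\operatorname{asdim}M_n\le n-1$. Taking preimages gives a cover of $\mathbb R^n$ of finite mesh by $n$ families, each $1$-disjoint. The open $1/2$-neighbourhoods of its members cover each point at most $n$ times. Rescaling gives arbitrarily fine open covers of $[0,1]^n$ with the same property. This contradicts Lebesgue's covering theorem, which says that every open cover of $[0,1]^n$ of sufficiently small mesh has $n+1$ members with a common point [HW, Chapter IV].

Hence $\operatorname{asdim}M_n=n$, and the theorem is proved. $\blacksquare$

## 5. A quantitative by-product

A space has *asymptotic Assouad–Nagata dimension at most $n$* if there is $C>0$ such that, for every $r\ge1$, the cover in the definition of $\operatorname{asdim}\le n$ can be chosen with mesh at most $Cr$. The space $M_n$ has this property with $C=8$: in Section 2, take $k$ with $r\le2^k<2r$.

Bell and Nagórko asked for an analogue of their construction for this dimension [BN, Question 1.3]. The proof above gives one, provided the metric may be raised to a small power, as in the embedding theorem of Lang and Schlichenmaier [LS].

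**Corollary.** *Let $(X,d)$ be separable, of asymptotic Assouad–Nagata dimension at most $n$. For every sufficiently small $p>0$, the space $(X,d^p)$ embeds quasi-isometrically in $M_n$.*

*Proof.* Take $p$ so small that $\lambda=2^{1/p}\ge8C+4$. In Step 1 we can then choose $r_k=\lambda^k$ and $D_k=\lambda^{k+1}/2$. Write $t=d(x,y)$ and $s=\|\varphi(x)-\varphi(y)\|$.

If $t\le D_k$, then $s\le2^k$. Indeed, coordinates of level at most $k$ lie in $[0,2^k]$, and the others are $(2^k/D_k)$-Lipschitz. Take the least $k\ge0$ with $t\le D_k$. Either $k=0$, or $t^p>D_{k-1}^p\ge2^{k-1}$. In both cases $s\le2t^p+1$.

Now take the least $k\ge0$ with $s<2^k$, so that $2^k\le2s+1$. By (3), $t\le2D_k=\lambda^{k+1}$. Hence $t^p\le2^{k+1}\le4s+2$. $\blacksquare$
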